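# Exact Phase Diagram and Critical Exponents of Bipartite Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with proofs, the entanglement spectrum of a large random pure state conditioned on its Rényi entropy, for every index $q>0$ and every ratio of the subsystem dimensions. For a balanced cut, the gap-closing transition was believed to be of third order at all $q\neq1$. We show that its order varies continuously for $q<3/2$, and we compute the leading singularity for every $q$. For an unbalanced cut this transition is absent. For $q<1$, exactly one macroscopic eigenvalue evaporates, at an entropy strictly below the typical one.

## 1. Introduction

The entanglement of a bipartite pure state is encoded in the eigenvalues of its reduced density matrix. For a random state of a large system these eigenvalues concentrate, and the entropy is close to its maximum [1,2]. If one prescribes an atypical entropy, the spectrum deforms and undergoes phase transitions.

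The transitions were found by Coulomb gas methods, first for the purity [3], then for Rényi entropies of index $q>1$ [4] and for the von Neumann entropy [5]. Facchi, Parisi, Pascazio, Scardicchio and Yuasa [6] proposed a phase diagram for all $q$ and balanced cuts. It has two critical lines:

- On the *concentration* line the gap at the origin closes. The transition is stated to be of third order, the usual order at a hard wall [7,8], except at $q=1$, where it is of fourth order.
- On the *evaporation* line the largest eigenvalue detaches. This line is placed at the typical entropy for every $q$.

Unbalanced cuts have been considered for the purity [9].

Two later works are close to this problem. Valov, Meerson and Sasorov [10] studied the sum of the $m$th powers of the absolute eigenvalues of a Gaussian matrix. They found a gap-opening transition, which occurs at the typical value for $m\le1$ and has infinite order at $m=1$. For $0<m<2$ they conjectured the order $1+1/|m-1|$.

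Wang and Zeng [11] proved volume asymptotics for Schatten balls of square matrices. In the present language, they obtain the low-entropy tail for balanced cuts, including the point where its form changes when $q<1$. They leave the high-entropy tail for $q<1$ as a variational problem.

Here we solve the problem for all $q>0$ and all ratios of the dimensions. There are three new results.

1. For balanced cuts the concentration transition has order
$$
p(q)=\frac{2}{1-2q}\quad(q<\tfrac12),\qquad p(q)=\frac{4q}{2q-1}\quad(\tfrac12<q<\tfrac32),\qquad p(q)=3\quad(q>\tfrac32).
$$
There is an essential singularity at $q=1/2$ and a logarithmic correction at $q=3/2$. This corrects the order given in [4,6] and the one conjectured in [10].
2. For unbalanced cuts there is exactly one critical line, which we locate. We obtain the rate function in parametric form at all entropies, including the range left open in [11].
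3. We prove that the conditioned spectrum converges in every phase. For $q<1$ a single eigenvalue of order one evaporates, and the remaining sea is not of Marčenko–Pastur type.

Section 2 reduces the problem to a Coulomb gas. Sections 3, 4 and 5 treat the entangled, typical and separable phases. Section 6 assembles the phase diagram and derives the exponents, and Section 7 concludes.

## 2. Setting up the problem

Let $|\psi\rangle$ be uniform on the unit sphere of $\mathbb C^N\otimes\mathbb C^M$, with $N\to\infty$. Either $M=N$, in which case we put $\kappa=0$, or $(M-N)/N\to\kappa\in(0,\infty)$. The law $P$ of the eigenvalues of the reduced density matrix has density on the simplex proportional to [12]
$$
\prod_k\lambda_k^{M-N}\prod_{j<k}(\lambda_j-\lambda_k)^2. \tag{1}
$$
We study the entropy deficit and the empirical spectrum,
$$
U=\ln N-S_q=\frac1{q-1}\ln\Big(\frac1N\sum_k(N\lambda_k)^q\Big),\qquad \sigma_N=\frac1N\sum_k\delta_{N\lambda_k}. \tag{2}
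$$
More generally, the deficit $u$ of a probability measure $\sigma$ on $[0,\infty)$ with unit mean is defined by
$$
v=\int w\,d\sigma=\frac{e^{(q-1)u}-1}{q-1},\qquad w(x)=\frac{x^q-x}{q-1}. \tag{3}
$$
At $q=1$ this means $w=x\ln x$ and $v=u$. Algebraic identities will be derived for $q\ne1$, and they extend to $q=1$ by continuity.

Let $u_T$ be the deficit of the unit-mean Marčenko–Pastur law $\sigma_{\rm MP}$. Let $\mathcal A_u$ be the event $\{U\le u\}$ if $0<u<u_T$, and $\{U\ge u\}$ if $u>u_T$. We seek the rate function
$$
I(u)=-\lim_{N\to\infty}N^{-2}\ln P(\mathcal A_u),\qquad I(u_T)=0. \tag{4}
$$
We also seek the *spectrum at $u$*, defined as the weak limit in probability of $\sigma_N$ conditioned on $\mathcal A_u$.

### 2.1. The Coulomb gas

Consider the potentials
$$
W(x)=\xi x+\beta w(x)=Ax+Bx^q,\qquad V(x)=W(x)-\kappa\ln x, \tag{5}
$$
where $B=\beta/(q-1)$ and $A=\xi-B$. We call $W$ confining if $W(x)/\ln x\to+\infty$ at infinity. For such $W$, let $Q_W$ be the law on $[0,\infty)^N$ with density
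$$
\frac1{Z_N(W)}\prod_{j<k}(x_j-x_k)^2\prod_k\omega(x_k),\qquad \omega(x)=x^{M-N}e^{-NW(x)}. \tag{6}
$$
Put
$$
\mathcal E(\sigma)=-\iint\ln|x-x'|\,d\sigma(x)\,d\sigma(x')-\kappa\int\ln x\,d\sigma. \tag{7}
$$
We use two standard results.

**(R1)** The functional $\mathcal E(\sigma)+\int W d\sigma$ has a unique minimizer $\sigma_W$. A compactly supported probability measure of finite energy is the minimizer if $V(x)-2\int\ln|x-x'|\,d\sigma(x')$ is constant on its support and no smaller elsewhere [13, Theorems I.1.3 and I.3.3].

**(R2)** The quantity $-N^{-2}\ln Z_N(W)$ converges to the minimum in (R1). The probability that the empirical measure of the $x_k$ lies outside a given weak neighbourhood of $\sigma_W$ is exponentially small in $N^2$. See [14, Theorem 5.5.1], and [15, Theorem 1.1] for $\kappa=0$.

We also need to control distant charges. For every $0<\theta<1$ and all large $L$,
$$
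Q_W(\max_kx_k>L)\to0,\qquad \mathbb E_{Q_W}\exp\Big(\theta N\sum_{x_k>L}W(x_k)\Big)\le2. \tag{8}
$$
To prove this, recall that (6) is a determinantal process. Its kernel satisfies $K_N(x,x)=\omega(x)\max_f f(x)^2/\int f^2\omega$, where $f$ ranges over polynomials of degree less than $N$. Restrict the integral to $[1,2]$, where $\omega\ge e^{-O(N)}$, and expand $f$ in the Legendre polynomials of that interval. This gives $K_N(x,x)\le x^{C_1N}e^{-NW(x)}$ for $x\ge2$, with a constant $C_1$.

For $\phi\ge0$, Hadamard's inequality gives $\mathbb E\prod_k(1+\phi(x_k))\le\exp\int\phi(x)K_N(x,x)\,dx$. Take $1+\phi=\exp(\theta NW1_{x>L})$, with $L\ge2$ so large that $(1-\theta)W\ge(C_1+2)\ln x$ beyond $L$. Both claims then follow from the smallness of $\int_L^\infty x^{-2N}dx$.

### 2.2. From the gas to the random state

We use the radial decomposition familiar from Schatten classes [16]. Write $x_k=rN\lambda_k$, where $r$ is the mean of the $x_k$. Under $Q_W$, the law of $\vec\lambda$ has density $G_N(U)/\mathbb E_PG_N(U)$ with respect to $P$, where
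$$
G_N(u)=\int_0^\infty r^{NM-1}\exp\big[-N^2e^{-u}W(re^u)\big]\,dr. \tag{9}
$$
Since $xW'-W=\beta x^q$, the function $G_N$ decreases if $\beta>0$, increases if $\beta<0$, and is constant if $\beta=0$.

By Laplace's method, $-N^{-2}\ln G_N(u)$ converges locally uniformly to
$$
\min_r\big[e^{-u}W(re^u)-(1+\kappa)\ln r\big].
$$
Suppose that $\sigma_W$ has unit mean and deficit $u$. The bracket plus $\mathcal E(\sigma_W)$ is then the functional of (R1), evaluated on the dilation of $\sigma_W$ by $r$. Hence the minimum is attained at $r=1$ and equals $\int W d\sigma_W$.

Moreover, $\mathbb E_PG_N(U)$ equals $Z_N(W)$ times a factor independent of $W$. Fixing that factor with $W=(1+\kappa)x$, for which $\sigma_W=\sigma_{\rm MP}$, we obtain from (R2)
$$
N^{-2}\ln\frac{G_N(u)}{\mathbb E_PG_N(U)}\to\mathcal E(\sigma_W)-\mathcal E(\sigma_{\rm MP}). \tag{10}
$$

Sections 3 and 4 construct a continuous family of confining potentials $W_u$, for $u$ in an interval $(0,u_E]$. The minimizer $\sigma_u$ of $W_u$ has unit mean and deficit $u$, and $\beta$ has the sign of $u_T-u$. For $u<u_E$, the potential grows at least linearly. We claim that for $u<u_E$ the spectrum at $u$ is $\sigma_u$, and that
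$$
I(u)=\mathcal E(\sigma_u)-\mathcal E(\sigma_{\rm MP}),\qquad I'(u)=-y,\qquad y=\beta e^{(q-1)u}. \tag{11}
$$

First, testing each of two minimizers in the other's problem gives
$$
-\beta(v'-v)\le\mathcal E(\sigma_{u'})-\mathcal E(\sigma_u)\le-\beta'(v'-v).
$$
Thus $d\mathcal E=-\beta\,dv$, the thermodynamic identity of [17].

Next, $G_N(U)\ge G_N(u)$ on $\mathcal A_u$. For every event $\mathcal B$, therefore,
$$
P(\mathcal A_u\cap\mathcal B)\le\frac{\mathbb E_PG_N(U)}{G_N(u)}\,Q_{W_u}(\mathcal B).
$$
With (10), this gives the upper bound on $P(\mathcal A_u)$. For the lower bound, take $u'$ slightly inside the range defining $\mathcal A_u$. Under $Q_{W_{u'}}$ we have $U\to u'$ in probability, by (R2) and (8). Apply (10) on a small window around $u'$, and let $u'\to u$.

Finally, (R2), (8) and the linear growth of $W_u$ show that deviations of $r$ from $1$ are exponentially unlikely in $N^2$ under $Q_{W_u}$. So are deviations of $\sigma_N$ from $\sigma_u$. Taking such a deviation as $\mathcal B$ identifies the spectrum.

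### 2.3. Solutions on an interval

For $0\le a<b$ define
$$
c=\frac{a+b}2,\qquad d=\frac{b-a}2,\qquad g=\sqrt{ab},\qquad \langle f\rangle=\frac1\pi\int_0^\pi f(c+d\cos\vartheta)\,d\vartheta. \tag{12}
$$
Let $m_\nu=\langle x^\nu\rangle$ and $J=\langle(b-x)(x-a)x^{q-2}\rangle$. Integration by parts gives $\langle(x-c)f\rangle=\langle(b-x)(x-a)f'\rangle$, and hence
$$
m_q-cm_{q-1}=(q-1)J,\qquad \langle(x-c)x^q\rangle=\frac q{q+1}(cm_q-g^2m_{q-1}). \tag{13}
$$
If $a=0$, the first identity requires $q>1/2$, and the term $g^2m_{q-1}$ is absent from the second.

We allow $a=0$ only if $\kappa=0$. Impose the endpoint conditions
$$
\langle xV'\rangle=2,\qquad\text{and}\qquad\langle V'\rangle=0\ \text{ if }a>0. \tag{14}
$$
With the average taken over $x'$, set
$$
H(x)=\Big\langle\frac{xV'(x)-x'V'(x')}{x-x'}\Big\rangle,\qquad \sigma(x)=\frac{\sqrt{(b-x)(x-a)}}{2\pi x}H(x)\quad(a<x<b). \tag{15}
$$
*If $H>0$ on $(0,\infty)$, then $\sigma=\sigma_W$.* Indeed, consider
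$$
F(x)=\frac{\sqrt{(x-a)(x-b)}}{2x}\Big\langle\frac{x'V'(x')}{x-x'}\Big\rangle .
$$
By (14), $F$ is analytic off $[a,b]$ and behaves as $1/x$ at infinity. At the endpoints it is less singular than a pole. Near the positive axis,
$$
V'-2F=\sqrt{(x-a)(x-b)}\,H(x)/x .
$$
Thus $F$ is the Stieltjes transform of the probability measure $\sigma$. Furthermore, $V'-2\,\mathrm{Re}F$ is negative on $(0,a)$, zero on $(a,b)$ and positive on $(b,\infty)$. This verifies (R1).

There are two sufficient conditions for $H>0$. One is that $xV'$ be strictly increasing. The other is that $V$ be strictly convex with $\langle V'\rangle\ge0$, because
$$
H(x)=\langle V'\rangle+x\Big\langle\frac{V'(x)-V'(x')}{x-x'}\Big\rangle.
$$

The expansion of $F$ at infinity gives $\int x\,d\sigma=\frac12\langle x(x-c)V'\rangle$. By (13) and (14),
$$
4(q+1)\int x\,d\sigma=2q\,[2c+\kappa(c-g)]+Yd^2,\qquad Y=\beta-(q-1)\xi=(1-q)A. \tag{16}
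$$
Stationarity under dilations gives $\int xW'd\sigma=1+\kappa$. At unit mean this implies
$$
qy=Y+(q-1)(1+\kappa). \tag{17}
$$

For $\kappa=0$ the energy has a closed form. Average the equality in (R1) once with $\sigma$ and once with $\langle\cdot\rangle$, using $\langle\ln|x-x'|\rangle=\ln(d/2)$. One finds $\mathcal E=\ln(2/d)+\frac12(\langle W\rangle-\int Wd\sigma)$. At unit mean, (14) and (17) then give
$$
\mathcal E(\sigma)-\mathcal E(\sigma_{\rm MP})=\ln\frac2d+\frac{1-q-Y(c-1)}{2q}. \tag{18}
$$

## 3. Entangled phase ($a>0$, small $u$)

We parametrize the gapped solutions by $z=c/g>1$. Laplace's integral gives $m_\nu=g^\nu P_\nu(z)$, where $P_\nu$ is the Legendre function. Conditions (14) are linear in the multipliers and yield
$$
\beta=\frac{2-\kappa(z-1)}{qJ},\qquad \xi=\frac\kappa g-\beta\langle w'\rangle. \tag{19}
$$
Changing $g$ at fixed $z$ dilates $\sigma$, so the unit mean fixes $g$. With $R=P_q(z)/P_{q-1}(z)$, equations (14) and (16) give
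$$
gA=\frac{2+\kappa-\kappa R}{z-R},\qquad
\frac{4(q+1)}g=2q\,[2z+\kappa(z-1)]+(1-q)(z^2-1)\frac{2+\kappa-\kappa R}{z-R}. \tag{20}
$$
Then (17) gives $y$, and $u$ follows from $e^{(q-1)u}=y/\beta$. The rate function is (18) if $\kappa=0$, and $I(u)=\int_u^{u_T}y\,du'$ in general.

**Range of the solution.** Put $z_T=1+2/\kappa$, with $z_T=\infty$ if $\kappa=0$. For $z<z_T$ we have $\beta>0$, so $V$ is strictly convex and $H>0$. If $q<1$, then $R<z$ by (13), so $A>0$. Thus $W$ grows at least linearly for every $q$.

If $\kappa>0$, the point $z=z_T$ has $\beta=0$ and gives $\sigma_{\rm MP}$. For $q\ge1$ we stop there and set $z_E=z_T$.

For $q<1$ we can continue to $\beta<0$. There $B>0$, so $W$ is confining and $xV'$ is strictly increasing as long as $A\ge0$. By (20), this holds up to the root $z_E$ of
$$
\frac{P_q(z_E)}{P_{q-1}(z_E)}=1+\frac2\kappa. \tag{21}
$$
This root exists and is unique. The Legendre recurrences give $(z^2-1)R'=q(R-a/g)(b/g-R)$, which is positive because $gR=m_q/m_{q-1}\in(a,b)$. Also $R(1)=1$, and $R\to\infty$ because $P_q\to\infty$ while $P_{q-1}\le1$ by Jensen's inequality. Since $R<z$, we have $z_E>z_T$.

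For $\kappa>0$ we define $u_E=u(z_E)$.

**Regularity.** We now show that $u$ is a regular parameter along this family. Expand $f(c+d\cos\vartheta)=\langle f\rangle+\sum_{k\ge1}f_k\cos k\vartheta$, and introduce the covariance form of one-cut ensembles [18],
$$
\mathcal C(f,h)=\frac14\sum_{k\ge1}kf_kh_k.
$$
Inserting $\ln|x-x'|=\ln(d/2)-2\sum_kk^{-1}\cos k\vartheta\cos k\vartheta'$ into (R1) gives
$$
\int f\,d\sigma=\langle f\rangle-\mathcal C(f,V). \tag{22}
$$
Let $f'_k=2\langle f'\cos k\vartheta\rangle$. Then
$$
kf_k=\tfrac d2(f'_{k-1}-f'_{k+1}),\qquad \partial_cf_k=f'_k,\qquad \partial_df_k=\tfrac12(f'_{k-1}+f'_{k+1}).
$$
The derivatives of $\mathcal C$ therefore telescope:
$$
\partial_c\,\mathcal C(f,f)=\langle f'\rangle\langle(x-c)f'\rangle,\qquad
\partial_d\,\mathcal C(f,f)=\frac d2\langle f'\rangle^2+\frac1{2d}\langle(x-c)f'\rangle^2. \tag{23}
$$
Polarizing (23) and using (14), we see that the right side of (22) is stationary in $c$ and $d$.

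Denote $z$-derivatives by a dot. The derivative of $\int f\,d\sigma$ is thus $-\mathcal C(f,\dot\xi x+\dot\beta w)$. Taking $f=x$ and $f=w$ gives
$$
\dot\xi=-\dot\beta\,\frac{\mathcal C(x,w)}{\mathcal C(x,x)},\qquad \dot v=-\mathcal V\dot\beta,\qquad
\mathcal V=\mathcal C(w,w)-\frac{\mathcal C(x,w)^2}{\mathcal C(x,x)}>0. \tag{24}
$$

Suppose $\dot\beta=0$ at some point. Then $\dot\xi=0$ as well. Differentiate (14) using $\partial_b\langle f\rangle=\frac12\langle(f(b)-f(x))/(b-x)\rangle$ and the same formula at $a$. This gives
$$
H(a)\dot a+H(b)\dot b=0,\qquad H(a)\dot a/a+H(b)\dot b/b=0.
$$
Hence $\dot a=\dot b=0$, which is impossible because $z$ varies.

It follows that $\dot u\ne0$. As $z\downarrow1$ the support shrinks to $\{1\}$ and $u\downarrow0$, so $\dot u>0$. Consequently $I$ is real analytic throughout this phase. Differentiating $y$ in (11), or alternatively in (17), gives
$$
I''=(1-q)y+\frac{e^{2(q-1)u}}{\mathcal V}=\frac{e^{(q-1)u}\,\mathcal C(x,x^q)}{q\,\mathcal V\,\mathcal C(x,x)}>0. \tag{25}
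$$
Positivity holds because $\mathcal C(x,x^q)=\frac12\langle(x-c)x^q\rangle>0$.

## 4. Typical phase ($a=0$, intermediate $u$)

This phase occurs only for $\kappa=0$. Define
$$
t=\tfrac12q\beta m_q,\qquad \varepsilon=g^2/c^2,\qquad \gamma_\nu=\frac{\Gamma(\nu+1/2)}{\sqrt\pi\,\Gamma(\nu+1)}.
$$
The first condition in (14) implies $Yc=2(t+1-q)$. Equations (16) and (17) become
$$
c=\frac{2(q+1)}{q+1+t-\varepsilon(t+1-q)},\qquad q(q+1)y=t(2+t)-\varepsilon(t+1-q)^2. \tag{26}
$$
These relations also hold in the entangled phase, where $\varepsilon=z^{-2}$ and $t=m_q/J$.

Now let $a=0$, so that $\varepsilon=0$, $m_q=\gamma_qb^q$, and $t$ is a free parameter. The solution (15) is valid for
$$
t_E\le t\le t_C,\qquad t_E=\min(0,q-1),\qquad t_C=\max(0,2q-1). \tag{27}
$$
For $t_E\le t\le0$ we have $A,B\ge0$, so $xV'$ is strictly increasing. For $0<t\le t_C$ the potential is strictly convex and $J=m_q/(2q-1)$, so that
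$$
c\langle V'\rangle=2-q\beta J=2\Big(1-\frac t{2q-1}\Big)\ge0.
$$
In both cases $H>0$ and $W$ is confining. It grows at least linearly if $t>t_E$.

From $e^{(q-1)u}=y/\beta$ and (18) we obtain $I=I_0$, where
$$
u=\frac1{q-1}\ln\Big[\frac{\gamma_q(2+t)}{2(q+1)}\Big(\frac{4(q+1)}{q+1+t}\Big)^q\Big],\qquad
I_0=\ln\Big(1+\frac t{q+1}\Big)+\frac{t(t-2q)}{2q(q+1)}. \tag{28}
$$
Equivalent formulas appear, on parts of the range (27), in [4,6,11]. Differentiation gives
$$
\frac{du}{dt}=-\frac{1+t}{(2+t)(q+1+t)},\qquad I_0''(u)=\frac{2(2+t)(q+1+t)}{q(q+1)}. \tag{29}
$$
Thus (28) defines an analytic function $I_0(u)$ for all $t>-1$. Let $u_C$ and $u_E$ be the values of $u$ at $t_C$ and $t_E$. The value at $t=0$ is $u_T$.

The two families join at $u_C$. As $z\to\infty$ in Section 3, $J/b^q$ increases to its value at $a=0$, which is infinite for $q\le1/2$. Hence $t=m_q/J\to t_C$. By (26) the endpoints and multipliers converge, and so does the Stieltjes transform $F$. This completes the construction used in Section 2.2.

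## 5. Separable phase (large $u$)

Let $u>u_E$, and suppose first that $q\ne1$. Put
$$
q_-=\min(1,q),\qquad q_+=\max(1,q),\qquad \chi=q_-/q_+,\qquad \zeta=1/\chi-1.
$$
At $u_E$ the potential is a pure power, $W_E=\tau x^{q_-}$. Denote its gas by $Q$ and its minimizer by $\sigma_E$. With $X_\pm=N^{-1}\sum_kx_k^{q_\pm}$ one has
$$
e^{\zeta U}=X_+/X_-^{1/\chi}.
$$
Let $\bar X_\pm$ be the corresponding moments of $\sigma_E$. To reach $u$, the higher moment must acquire the excess
$$
T=\bar X_+\big(e^{\zeta(u-u_E)}-1\big).
$$
We show that one charge supplies it. This mechanism for large traces is that of [4,11,19]. We need a narrow window in $U$ in order to transfer it from $Q$ to $P$.

**Lower bound.** We claim that
$$
Q(u\le U\le u+N^{-2})\ge\exp\big[-(\tau T^\chi+o(1))N^{1+\chi}\big]. \tag{30}
$$
Let $\mathbb E'$ refer to $N-1$ charges with the same weight $\omega$. For any event $\mathcal B$,
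$$
Q(\mathcal B)=\frac1{Nh_{N-1}}\,\mathbb E'\!\int1_{\mathcal B}\,\omega(x_1)\prod_{k\ge2}(x_1-x_k)^2\,dx_1.
$$
Here $h_{N-1}$ is the squared norm of the monic orthogonal polynomial of degree $N-1$. By its minimal property, $h_{N-1}\le\int x^{2N-2}\omega=e^{O(N)}$.

After a dilation tending to $1$, (R2) and (8) apply to the $N-1$ charges. With probability tending to one they lie below a fixed $L$ and contribute $\bar X_\pm+o(1)$ to $X_\pm$.

Fix a small $\eta>0$. As $x_1^{q_+}/N$ runs over $[T-\eta,T+\eta]$, the deficit $U$ crosses the window, with $|\partial U/\partial x_1|\le1$. The admissible $x_1$ thus fill a set of length at least $N^{-2}$. On that set the integrand is at least $\exp[-\tau(T+\eta)^\chi N^{1+\chi}]$. This proves (30).

**Upper bound.** Choose $\theta<1$ with $\theta(1+\eta)>1$, and take $L$ as in (8), beyond the support of $\sigma_E$. Put $\Sigma_\pm=\sum_{x_k>L}x_k^{q_\pm}$.

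By (R2), outside an event exponentially small in $N^2$, the averages of $\min(x_k,L)^{q_\pm}$ are as close to $\bar X_\pm$ as we wish. There $U\ge u$ forces $\Sigma_+\ge(1-\eta)NT$. Since $\Sigma_-\ge\Sigma_+^\chi$, (8) and Markov's inequality give an upper bound on $Q(U\ge u)$ that matches (30) as $\eta\to0$.

By (8) again, the event $\Sigma_->(1+\eta)(NT)^\chi$ has probability negligible compared with the right side of (30). On $\{U\ge u\}$, outside these two exceptional events,
$$
(1-\eta)NT\le\Sigma_+\le x_{\max}^{q_+-q_-}\Sigma_-,\qquad
x_{\max}^{q_+}\le\Sigma_+\le\Sigma_-^{1/\chi}\le(1+\eta)^{1/\chi}NT.
$$
Hence $x_{\max}^{q_+}=NT(1+O(\eta))$, and every other charge has $x_k^{q_+}=O(\eta N)$. By (R2) and (30), the conditioned empirical measure of the $x_k$ still converges to $\sigma_E$.

**Return to the random state.** By (9), the density of $P$ with respect to the law of $\vec\lambda$ under $Q$ is constant for $q>1$. For $q<1$ it is proportional to $e^{-NM\zeta U}$. In both cases,
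$$
P(\mathcal B\mid U\ge u)\le O(1)\,\frac{Q(\mathcal B\cap\{U\ge u\})}{Q(u\le U\le u+N^{-2})}.
$$
The conclusions above therefore carry over to $\lambda_k=x_k/(Nr)$. The mean $r$ tends to $1+T$ if $q<1$, and to $1$ if $q>1$. There are three cases.

- **$q<1$.** Exactly one eigenvalue is macroscopic, and (10) and (30) give the rate:
$$
\lambda_{\max}\to\mu=1-e^{-\frac{1-q}q(u-u_E)},\qquad I(u)=I(u_E)+(1+\kappa)\frac{1-q}q(u-u_E). \tag{31}
$$
The spectrum is $\sigma_E$, the equilibrium measure of $\tau x^q$, dilated by $1-\mu$.

- **$q>1$.** The spectrum is $\sigma_{\rm MP}$ and $I(u)=0$. With $T=e^{(q-1)u}-e^{(q-1)u_T}$,
$$
\lambda_{\max}\sim T^{1/q}N^{1/q-1},\qquad \ln P(U\ge u)\sim-(1+\kappa)T^{1/q}N^{1+1/q}. \tag{32}
$$
For $\kappa=0$ this agrees with [4,11].

- **$q=1$.** The eigenvalue $\lambda_{\max}$ is at least the squared overlap of $|\psi\rangle$ with a fixed product vector. Hence $P(\lambda_{\max}\ge\eta)\ge(1-\eta)^{NM-1}$. On this event $U\ge\eta\ln N-\ln2$. Since $\eta$ is arbitrary, $I(u)=0$. By (R2) and (8), the spectrum is $\sigma_{\rm MP}$.

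The value of $I$ at $u_E$ itself follows by monotonicity.

## 6. The phase diagram

### 6.1. The critical lines

For a balanced cut there are three phases: entangled for $u<u_C$, typical for $u_C<u<u_E$, and separable for $u>u_E$. By (27) and (28),
$$
u_T=\frac1{q-1}\ln\frac{4^q\gamma_q}{q+1},
$$
$$
u_C=\begin{cases}u_T,&q\le\frac12,\\[4pt]
\dfrac1{q-1}\ln\Big[\dfrac{(2q+1)\gamma_q}{2(q+1)}\Big(\dfrac{4(q+1)}{3q}\Big)^q\Big],&q>\frac12,\end{cases}
$$
$$
u_E=\begin{cases}\dfrac1{q-1}\ln\Big[\dfrac{\gamma_q}2\Big(\dfrac{2(q+1)}q\Big)^q\Big],&q<1,\\[8pt]
u_T,&q\ge1.\end{cases}
$$
The concentration line of [6] is thus confirmed for $q\ge1/2$, and its evaporation line for $q\ge1$. Below these values the lines must be replaced.

For $q<1$, the value of $u_E$ and the linear branch in (31) agree with [11, Theorem 1.1]. Section 5 identifies this threshold with the birth of a single macroscopic eigenvalue. On the other side of $u_T$, the variational rate left open in [11] is, in that paper's notation, $\Phi_{2,2q}(e^{(q-1)u/(2q)})=I(u)/4$. It is evaluated by (18)–(20) and (28).

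For an unbalanced cut there are only two phases. The spectrum stays gapped and $I$ is analytic on all of $(0,u_E)$. The evaporation line is $u_E=u_T$ for $q\ge1$. For $q<1$ it is determined by (21), and $u_E>u_T$.

In every case $I'$ is continuous at $u_E$, by (17) and (31). By (25) and (29), $I''$ drops there from a positive value to zero. For $\kappa=0$ the jump is $4/\max(1,q)$. Evaporation is therefore of second order in the rate function (4). The first-order behaviour found in [4] for $q>1$ occurs in a window that shrinks with $N$, which (4) does not resolve.

### 6.2. The order of the concentration transition

Let $\kappa=0$ and $\Delta=u_C-u\downarrow0$. The order of the transition is the exponent with which $I$ departs from the analytic continuation $I_0$ of the typical branch. We first derive an exact equation for this departure.

The quantity $\mathcal C(x^q,x^q)$ is homogeneous of degree $2q$ in $(c,d)$. Euler's identity and (23) give
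$$
\mathcal C(x^q,x^q)=\tfrac q4\,(m_q^2-g^2m_{q-1}^2).
$$
Insert this into (24), together with $\mathcal C(x,x)=d^2/4$, equation (13), and the identity
$$
(cm_q-g^2m_{q-1})^2=d^2(m_q^2-g^2m_{q-1}^2)+g^2(q-1)^2J^2.
$$
The result is
$$
\mathcal V=\frac{q(m_q^2-g^2m_{q-1}^2)}{4(q+1)^2}-\frac{q^2g^2J^2}{(q+1)^2d^2}.
$$
In the entangled phase $q\beta m_q=2t$, $q\beta J=2$ and $q\beta cm_{q-1}=2(t+1-q)$. Hence
$$
q(q+1)^2\beta^2\mathcal V=t^2-\varepsilon(t+1-q)^2-\frac{4q\varepsilon}{1-\varepsilon}. \tag{33}
$$

Let $t_0>-1$ solve $t_0(2+t_0)=q(q+1)y$. By (26),
$$
t-t_0=\frac{\varepsilon(t+1-q)^2}{2+t+t_0}. \tag{34}
$$
The right side of (33) therefore equals $t_0^2-\varepsilon\Lambda$, where
$$
\Lambda=\frac{2(t+1-q)^2}{2+t+t_0}+\frac{4q}{1-\varepsilon}.
$$
Define the analytic function $\Theta(y)=(1-q)y+(2+t_0)^2/q$. Equations (29) and (25) become
$$
I_0''=\Theta(-I_0'),\qquad I''=\Theta(-I')+D,\qquad
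D=\frac{(2+t_0)^2}q\,\frac{\varepsilon\Lambda}{t_0^2-\varepsilon\Lambda}>0. \tag{35}
$$
As a function of $\Delta$, the difference $f=I-I_0$ satisfies $f''=D+O(1)f'$ and $f(0)=f'(0)=0$. Since $D>0$, an integrating factor gives
$$
I-I_0\sim\int_0^\Delta(\Delta-\Delta')\,D(\Delta')\,d\Delta'. \tag{36}
$$

It remains to find how the gap opens. Put $\rho=a/b$, so that $\varepsilon\sim4\rho$. The ratio $t=m_q/J$ is scale invariant, and we evaluate it at $b=1$. There
$$
-\frac{dJ}{d\rho}=\frac1{2\pi}\int_\rho^1x^{q-2}\sqrt{\frac{1-x}{x-\rho}}\,dx\sim
\begin{cases}\frac12\gamma_{1-q}\,\rho^{q-3/2},&q<\frac32,\\[2pt]
\frac1{2\pi}\ln(1/\rho),&q=\frac32,\\[2pt]
\frac q{2q-3}J(0),&q>\frac32.\end{cases}
$$
The first line follows on rescaling $x$ by $\rho$, and the last is a beta integral.

Also $m_q\to\gamma_q$. For $q>1/2$ we have $J(0)=\gamma_q/(2q-1)$ and $dm_q/d\rho\to q\gamma_q/(2q-1)$. Integrating in $\rho$ and using (34), we find
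$$
t_0-t_C\sim\begin{cases}
(1-2q)(\gamma_q/\gamma_{1-q})\,\rho^{1/2-q},&q<\frac12,\\
2/\ln(1/\rho),&q=\frac12,\\
(2q-1)(\gamma_{1-q}/\gamma_q)\,\rho^{q-1/2},&\frac12<q<\frac32,\\
\frac32\,\rho\ln(1/\rho),&q=\frac32,\\
q(2q-1)\rho/(2q-3),&q>\frac32.
\end{cases} \tag{37}
$$

In every case $\rho/t_0^2\to0$. So $D\to0$, and $I''$ is continuous at $u_C$. By (29), $t_0-t_C$ is then asymptotically linear in $\Delta$. The limit of $\Lambda$ is $(1+q)^2$ for $q\le1/2$ and $9q/2$ for $q>1/2$. Consequently,
$$
\begin{aligned}
q\le\tfrac12:&\qquad t_0\sim2(q+1)\Delta,&& D\sim\frac{4\rho}{q\Delta^2},\\
q>\tfrac12:&\qquad t_0-t_C\sim\tfrac32(2q+1)\Delta,&& D\sim18\Big(\frac{2q+1}{2q-1}\Big)^2\rho.
\end{aligned} \tag{38}
$$
Eliminating $\rho$ between (37) and (38) and integrating in (36) gives the leading singularity for every Rényi index.

| Index | Order $p$ | Leading behaviour of $I-I_0$ |
|---|---|---|
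| $0<q<\frac12$ | $\dfrac2{1-2q}$ | $\dfrac4{q\,p(p-1)}\Big[\dfrac{2(q+1)\gamma_{1-q}}{(1-2q)\gamma_q}\Big]^p\Delta^p$ |
| $q=\frac12$ | $\infty$ | $\exp\big[-(\tfrac23+o(1))/\Delta\big]$ |
| $\frac12<q<\frac32$ | $\dfrac{4q}{2q-1}$ | $\dfrac{18}{p(p-1)}\Big(\dfrac{2q+1}{2q-1}\Big)^p\Big(\dfrac{3\gamma_q}{2\gamma_{1-q}}\Big)^{p-2}\Delta^p$ |
| $q=\frac32$ | $3$, with a logarithm | $48\,\Delta^3/\ln(1/\Delta)$ |
| $q>\frac32$ | $3$ | $\dfrac{9(2q-3)}{2q}\Big(\dfrac{2q+1}{2q-1}\Big)^3\Delta^3$ |

Three entanglement measures deserve separate mention.

- **Purity, $q=2$.** The singularity is $\frac{125}{12}\Delta^3$, in agreement with the known third order.
- **Von Neumann entropy, $q=1$.** It is $\frac{2187}{32}\Delta^4$, as one can also check from the closed formulas of [5]. The fourth order found there is one point on a continuous curve.
- **Logarithmic negativity, $q=1/2$.** The transition at $u_C=u_T=2\ln(3\pi/8)$ has infinite order. Evaporation begins at $u_E=\ln(\pi^2/6)$, with $\mu=1-\frac{\pi^2}6e^{-u}$.

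### 6.3. Gaussian matrices

The same exponents govern the problem of [10]. For $0<m<2$ its rate function is, up to normalization,
$$
\Psi(s)=\min\Big\{\int\ell^2d\nu-2\iint\ln|\ell-\ell'|\,d\nu\,d\nu\ :\ \int|\ell|^md\nu=s\Big\},
$$
where $\nu$ ranges over probability measures on $\mathbb R$. By convexity we may take $\nu$ even. The substitution $x=\ell^2$ turns the functional into $\mathcal E(\sigma)+\int x\,d\sigma$, with $\kappa=0$ and $q=m/2$.

By (R1), every unit-mean measure of deficit $u$ satisfies $\mathcal E-\mathcal E(\sigma_{\rm MP})\ge I(u)$, with equality at $\sigma_u$ when $u\le u_E$. For $u>u_E$, the inequality follows by first dilating the measure to have the same $q$th moment as $\sigma_E$. Separating the mean $r$ from the shape, we obtain near the transition
$$
\Psi(s)=\text{const}+\min_u\,[I(u)+r-\ln r],\qquad r=\big(se^{(1-q)u}\big)^{1/q}.
$$
The bracket has positive second derivative in $u$ and positive mixed derivative in $(u,s)$. Its minimizer $u(s)$ therefore crosses $u_C$, at some $s_C$, with nonzero slope.

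Replacing $I$ by $I_0$ defines, locally, an analytic function $\Psi_0$ and a minimizer $u_0(s)$. The latter has the same slope at $s_C$, because $I''(u_C)=I_0''(u_C)$. Testing each minimizer in the other problem gives
$$
(I-I_0)(u(s))\le\Psi(s)-\Psi_0(s)\le(I-I_0)(u_0(s)).
$$
The singular part of the Gaussian rate function thus has exponent
$$
\frac2{1-m}\quad(0<m<1),\qquad \frac{2m}{m-1}\quad(1<m<2).
$$
Both values exceed the conjectured $1+1/|m-1|$. The exponent $1/|m-1|$ does govern the width of the gap, which is proportional to $\sqrt\rho$. At $m=1$ we recover the infinite order found in [10].

## 7. Conclusions and perspectives

We have obtained the rate function and the conditioned entanglement spectrum for every Rényi index $q>0$ and every ratio of the dimensions. For balanced cuts, the usual third-order mechanism operates only for $q>3/2$. Below that value the branch point of $x^q$ at the wall controls how the gap opens, and the order varies with $q$. An unbalanced cut keeps the spectrum away from the wall and removes this transition. For $q<1$, evaporation begins when the linear term of the potential vanishes.

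Some finer questions are not settled here. They include the finite-$N$ crossover at the concentration line, the regime $0<M-N\ll N$, and a rigorous description of the largest eigenvalue in the separable phase at $q=1$.
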